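\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Avg}{Avg}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The mean number of $3$-torsion ray classes of quadratic fields,\\ by counting cube roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Varma's theorem on the average size of the $3$-torsion in the ray class groups of conductor $c$ of real and of imaginary quadratic fields. We express this size as a count of cube roots modulo $c$, and we average that count over the binary cubic forms that share a Hessian. The only substantial inputs are Davenport's count of binary cubic forms and the tail estimate of Davenport and Heilbronn. The argument uses no class field theory, cubic fields, or local mass formulas.
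\end{abstract}

\section{Introduction}

By a theorem of Davenport and Heilbronn \cite{dh}, the class group of a real quadratic field has on average $\frac43$ elements killed by $3$, and that of an imaginary quadratic field has on average $2$. Varma \cite[Theorem 1]{varma} extended this to ray class groups. The purpose of this article is to give a simpler proof of her result, which is the following.

\begin{thm}[Varma]\label{main}
Let $c$ be a positive integer having exactly $m$ distinct prime factors congruent to $1 \bmod 3$, and put $\Pi_c=\prod_{p\mid c}\bigl(1+\frac{p}{p+1}\bigr)$. Order quadratic fields $K$ by absolute discriminant.
\begin{enumerate}
\item[\rm (a)] Over real quadratic fields, the mean of $\#\Cl_3(K,c)$ is
\[
\begin{cases}
3^m\,(1+\frac13\Pi_c) & \text{if } 3\nmid c,\\[2pt]
3^m\,(1+\frac27\Pi_c) & \text{if } 3\,\|\, c,\\[2pt]
3^{m+1}(1+\frac57\Pi_c) & \text{if } 9\mid c.
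\end{cases}
\]
\item[\rm (b)] Over imaginary quadratic fields, the mean of $\#\Cl_3(K,c)$ is
\[
\begin{cases}
3^m\,(1+\Pi_c) & \text{if } 3\nmid c,\\[2pt]
3^m\,(1+\frac67\Pi_c) & \text{if } 3\,\|\, c,\\[2pt]
3^{m+1}(1+\frac{15}7\Pi_c) & \text{if } 9\mid c.
\end{cases}
\]
\end{enumerate}
\end{thm}

Here $\Cl(K,c)$ is the group of fractional ideals of $K$ prime to $c$, modulo those with a generator congruent to $1 \bmod c$, and $\Cl_3(K,c)$ is its $3$-torsion subgroup.

We obtain all six cases from one formula. Throughout, $r$ is the unit rank, so $r=1$ for real fields and $r=0$ for imaginary fields. Let $\mathcal K_r(X)$ be the set of quadratic fields of unit rank $r$ with $|\Disc(K)|<X$, and let $\Avg$ denote the limit as $X\to\infty$ of the mean over $\mathcal K_r(X)$. Write $t(c)$ and $t(K,c)$ for the numbers of cube roots of unity in $\Z/c\Z$ and in $\cO_K/c\cO_K$.

\begin{thm}\label{uniform}
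For every positive integer $c$,
\[
\Avg\,\#\Cl_3(K,c)\;=\;t(c)+3^{-r}\Avg\, t(K,c).
\]
\end{thm}

A formula of this shape is predicted by the heuristics of Pagano--Sofos \cite{ps} for imaginary fields and of Bartel--Pagano \cite{bp} for real fields. Bhargava and Varma \cite[Theorem 8]{bv} proved an analogue for class groups of quadratic orders.

Varma's proof passes through class field theory. She splits $\Cl_3(K,c)$ into Galois eigenspaces, matches these with cyclic and non-cyclic cubic fields, and relates conductors to discriminants. She then counts the non-cyclic fields of each ramification type by the theorem of Bhargava--Shankar--Tsimerman \cite[Theorem 8]{bst}, which requires the masses of local cubic algebras, including the wildly ramified ones. The minus eigenspace could also be approached by applying \cite[Theorem 3]{bv} to the orders $\Z+c\cO_K$, but that theorem itself rests on class field theory and on the same count of cubic fields.

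Our argument stays inside $K$. Up to the factor $3^r$, the size of $\Cl_3(K,c)$ is the total number of cube roots modulo $c$ of the elements of the $3$-Selmer group of $K$. The identity element has $t(K,c)$ cube roots. The other elements come from irreducible binary cubic forms, and we show that they have $t(c)$ cube roots on average. The reason is that, modulo any integer, the forms with a given primitive Hessian make up a coset of a group of elements of norm one. This step is the same for every $c$, and the prime $3$ plays no special role in it. The two counting results that we quote (Theorem \ref{count}) are ingredients in the proof of \cite[Theorem 8]{bst}, so they are already implicit in \cite{varma}.

The closest earlier argument is Bhargava and Varma's proof of the case $c=1$ without class field theory \cite[\S\S2--3]{bv}, and for $c=1$ our proof is essentially theirs. The correspondence in Proposition \ref{param} is due to Eisenstein \cite{eis}, as refined by Bhargava \cite[Theorem 13]{hcl}, and its reducibility criterion is from \cite[\S2.4]{bv}. We include a proof because it follows from a lemma that we need in any case. The exact sequences behind Lemma \ref{roots} are standard, and for imaginary fields the reduction map appearing there is the one modelled in \cite{ps}. Counts of the same forms with congruence weights were used for elliptic curves in \cite{bes}. What we add is the use of the cube root weight and its average over the fibres of the Hessian (Proposition \ref{weight}). We do not treat the second main term obtained in \cite{varma}.

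Section 2 expresses $\#\Cl_3(K,c)$ in terms of cube roots and binary cubic forms. Section 3 finds the contribution of the irreducible forms, and Section 4 that of the identity element. The theorems are deduced in Section 5.

\section{Parametrization by cube roots and binary cubic forms}

We fix $c$ from now on. In this section, $K$ is a quadratic field of discriminant $D$. We often use that $\#G[3]=\#(G/G^3)$ for a finite abelian group $G$.

\subsection{Ray class groups and cube roots modulo $c$}

The $3$-Selmer group of $K$ is
\[
\Sel(K)=\{\alpha\in K^\times:\ (\alpha)\text{ is the cube of a fractional ideal}\}/K^{\times3}.
\]
Put $B=(\cO_K/c\cO_K)^\times$. Every class in $\Sel(K)$ has a representative prime to $c$, and reducing it gives a well-defined homomorphism $\rho:\Sel(K)\to B/B^3$. Let $w(\alpha)$ be the number of cube roots in $B$ of such a representative. Thus $w(\alpha)=t(K,c)$ if $\alpha\in\ker\rho$, and $w(\alpha)=0$ otherwise.

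\begin{lemma}\label{roots}
If $D\ne-3$, then $\displaystyle\#\Cl_3(K,c)=3^{-r}\sum_{\alpha\in\Sel(K)}w(\alpha)$.
\end{lemma}

\begin{proof}
The exact sequence $B\to\Cl(K,c)\to\Cl(K,1)\to1$ remains exact modulo cubes. The image of $\beta\in B$ is a cube in $\Cl(K,c)$ exactly when $\beta$ is congruent modulo $c$ to a generator of the cube of an ideal. Hence
\[
\Sel(K)\xrightarrow{\ \rho\ }B/B^3\to\Cl(K,c)/\Cl(K,c)^3\to\Cl(K,1)/\Cl(K,1)^3\to1
\]
is exact, and
\[
\#\Cl_3(K,c)=\frac{\#\Cl_3(K,1)}{\#\Sel(K)}\cdot t(K,c)\cdot\#\ker\rho.
\]
Sending $\alpha$ to the class of $(\alpha)^{1/3}$ maps $\Sel(K)$ onto $\Cl_3(K,1)$. The kernel is $\cO_K^\times/\cO_K^{\times3}$, which has order $3^r$.
\end{proof}

\subsection{Binary cubic forms with a given Hessian}

Let $V(\Z)$ be the lattice of forms
\[
f=a_0x^3+3a_1x^2y+3a_2xy^2+a_3y^3,\qquad a_j\in\Z.
\]
For a commutative ring $A$, let $V(A)=V(\Z)\otimes A$, whose elements we regard as quadruples $(a_0,a_1,a_2,a_3)\in A^4$. The group $\GL_2(\Z)$ acts by linear substitution. The \emph{Hessian} of $f$ is the quadratic form $(P,Q,R)=Px^2+Qxy+Ry^2$, where
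\[
P=a_1^2-a_0a_2,\qquad Q=a_1a_2-a_0a_3,\qquad R=a_2^2-a_1a_3.
\]
It undergoes the same substitution as $f$, so $\disc(f):=Q^2-4PR$ is invariant. The usual discriminant of the cubic form is $\Disc(f)=-27\disc(f)$.

The next lemma is a form of the classical syzygy between the covariants of a binary cubic. We will apply it over $\Q$ and over $\Z/N\Z$.

\begin{lemma}\label{hessian}
Let $P\in A^\times$ and $Q,R\in A$. Let $A[\theta]=A\oplus A\theta$ be the algebra with $\theta^2=Q\theta-PR$, conjugation $\bar\theta=Q-\theta$, and norm $\Nm(z)=z\bar z$. Put $\tau=\theta/P$ and $\lambda(u+v\theta)=v$. Then
\[
f\longmapsto\alpha_f:=Pa_1-a_0\bar\theta
\]
is a bijection from the $f\in V(A)$ with Hessian $(P,Q,R)$ to the elements of $A[\theta]$ of norm $P^3$. Its inverse is given by $a_j=\lambda(\alpha\tau^j)$.
\end{lemma}

\begin{proof}
Expanding shows that a form with Hessian $(P,Q,R)$ satisfies the linear equations
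\begin{equation}\label{rec}
Pa_2=Qa_1-Ra_0,\qquad Pa_3=Qa_2-Ra_1.
\end{equation}
These have one solution for each pair $(a_0,a_1)$, so $f\mapsto\alpha_f$ is a bijection from their solutions to $A[\theta]$. We have $a_j=\lambda(\alpha_f\tau^j)$ for $j=0,1$, and hence for all $j$ because $P\tau^2=Q\tau-R$. For any solution, put $s=a_1^2-a_0a_2$. Substituting \eqref{rec} gives
\[
P(a_1a_2-a_0a_3)=Qs,\qquad P(a_2^2-a_1a_3)=Rs,\qquad \Nm(\alpha_f)=P^2s.
\]
So the solution has Hessian $(P,Q,R)$ if and only if $s=P$, that is, if and only if $\Nm(\alpha_f)=P^3$.
\end{proof}

\subsection{Selmer elements as classes of forms}

Fix $\sqrt D\in K$. If $f\in V(\Q)$ has $\disc(f)=D$, then $P\ne0$ because $D$ is not a square. Taking $\theta=(Q+\sqrt D)/2$, we view $\alpha_f$ as an element of $K$. The map $\lambda(z)=(z-\bar z)/\sqrt D$ is then independent of $f$. If $f\in V(\Z)$, then $\Z[\theta]=\cO_K$.

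\begin{proposition}\label{param}
The map $f\mapsto\alpha_f$ induces a bijection from the $\SL_2(\Z)$-classes of $f\in V(\Z)$ with $\disc(f)=D$ to $\Sel(K)$. The $\GL_2(\Z)$-classes of irreducible forms correspond to the two-element sets $\{\alpha,\alpha^{-1}\}$ with $1\neq\alpha\in\Sel(K)$.
\end{proposition}

\begin{proof}
As $(P,Q,R)$ runs over the rational quadratic forms of discriminant $D$, the number $\tau=(Q+\sqrt D)/(2P)$ runs once over $K\smallsetminus\Q$, and $\lambda(\tau)=1/P$. By Lemma \ref{hessian}, the $f\in V(\Q)$ with $\disc(f)=D$ are therefore exactly the forms
\begin{equation}\label{triple}
f(x,y)=\lambda\bigl(\alpha(x\omega_1+y\omega_2)^3\bigr),\qquad\text{where }\alpha,\omega_1,\omega_2\in K\text{ and }\Nm(\alpha)\,\lambda(\bar\omega_1\omega_2)^3=1.
\end{equation}
The form determines $(\alpha,\omega_1,\omega_2)$ up to the scalings $(\kappa^3\alpha,\omega_1/\kappa,\omega_2/\kappa)$ with $\kappa\in K^\times$, and the triple with $\omega_1=1$ is $(\alpha_f,1,\tau)$. The group $\SL_2(\Z)$ acts by changing the basis of $J=\Z\omega_1+\Z\omega_2$.

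We claim that $f\in V(\Z)$ if and only if $J$ is a fractional ideal with $\alpha J^3=\cO_K$. The condition is sufficient because $\lambda(\cO_K)=\Z$. Conversely, let $f\in V(\Z)$ and scale so that $J=\Z+\Z\tau$. Since $\theta=P\tau$ and $\theta\tau=Q\tau-R$, this is a fractional ideal, and its norm is $1/|P|$. The fractional ideal $\alpha J^3$ is spanned by the $\alpha\tau^j$ with $0\le j\le3$, so $\lambda$ takes integer values on it. If it contains $z=u+v\theta$, then $v=\lambda(z)$ and $u+Qv=\lambda(\theta z)$ are integers. Thus $\alpha J^3$ is an integral ideal of norm $1$, which proves the claim.

In particular, $\alpha_f$ defines a class in $\Sel(K)$ when $f\in V(\Z)$. In the other direction, a representative $\alpha$ of a Selmer class determines $J=(\alpha)^{-1/3}$. Every basis of $J$ has $|\lambda(\bar\omega_1\omega_2)|=\Nm(J)=|\Nm(\alpha)|^{-1/3}$. The condition in \eqref{triple} therefore selects the bases of one orientation, and these form a single $\SL_2(\Z)$-orbit. This gives the bijection.

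By \eqref{triple}, $f$ has a rational linear factor if and only if $\alpha\omega^3=q\in\Q^\times$ for some $\omega\in K^\times$. In that case $q^2=\Nm(\alpha)\Nm(\omega)^3$ is a rational cube, and hence so is $q$. So $f$ is reducible exactly when $\alpha$ is a cube. Finally, replacing $f(x,y)$ by $f(-x,y)$ replaces $\alpha_f$ by $\bar\alpha_f=P^3/\alpha_f$, which lies in the inverse class.
\end{proof}

\section{Counting binary cubic forms weighted by cube roots}

We now show that a nontrivial Selmer element has $t(c)$ cube roots modulo $c$ on average.

\subsection{The asymptotic number of irreducible forms}

For a $\GL_2(\Z)$-invariant set $S$ of binary cubic forms with integer coefficients, let $M^\pm(S,X)$ be the number of $\GL_2(\Z)$-classes of irreducible $f\in S$ with $0<\pm\Disc(f)<X$.

\begin{theorem}[Davenport; Davenport--Heilbronn]\label{count}\leavevmode
\begin{enumerate}
\item[\rm (a)] If $S$ is a union of residue classes to a fixed modulus and has density $\mu$ among all forms with integer coefficients, then
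\[
M^+(S,X)=\frac{\zeta(2)}{12}\,\mu X+o(X),\qquad M^-(S,X)=\frac{\zeta(2)}{4}\,\mu X+o(X).
\]
\item[\rm (b)] If $p\ge5$ is prime and $S=\{f:p^2\mid\Disc(f)\}$, then $M^\pm(S,X)=O(X/p^2)$, with an absolute implied constant.
\end{enumerate}
\end{theorem}

Part (a) is the count of \cite{dav} with congruence conditions; see \cite[\S5, Theorem 26 and its proof]{bst}. Part (b) is \cite[Proposition 1]{dh}; see also \cite[\S8]{bst}.

\subsection{The density of forms of fundamental discriminant}

Call $f\in V(\Z)$ \emph{fundamental at $p$} if $\disc(f)/p^2$ is not an integer congruent to $0$ or $1 \bmod 4$. This depends only on the Hessian modulo $p^4$. A form is fundamental at every prime exactly when $\disc(f)$ is $1$ or the discriminant of a quadratic field.

\begin{lemma}\label{density}
For every prime $p$, the forms fundamental at $p$ have density $(1-p^{-2})^2$ in $V(\Z)$, and their Hessians are nonzero modulo $p$.
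\end{lemma}

\begin{proof}
A form can fail to be fundamental only if its Hessian modulo $p$ is zero or has a double root. All forms of the first kind fail. They fill $p^2$ of the $p^4$ residue classes: either $a_0\not\equiv0$ and $a_2,a_3$ are determined by $a_0,a_1$, or $a_0\equiv a_1\equiv a_2\equiv0$.

For the second kind, $\SL_2(\Z)$ permutes the $p+1$ possible double roots transitively, so it suffices to consider $P\not\equiv0$ and $Q\equiv R\equiv0$. By \eqref{rec}, this is equivalent to $a_1\not\equiv0$ and $a_2\equiv a_3\equiv0$, a condition of density $(p-1)/p^3$. From $\disc(f)/p^2=(Q/p)^2-4PR/p^2$ we see, also for $p=2$, that such a form fails exactly when $p^2\mid R$, that is, when $p^2\mid a_3$. The total density of failure is therefore
\[
\frac1{p^2}+(p+1)\cdot\frac{p-1}{p^3}\cdot\frac1p=1-(1-p^{-2})^2.\qedhere
\]
\end{proof}

\subsection{The mean number of cube roots along a fibre of the Hessian}

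Let $Y\ge\max(c,3)$ be an integer and put $N=(Y!)^4$, a multiple of $c$. Let $U\subset V(\Z/N\Z)$ consist of the residue classes of forms that are fundamental at all $p\le Y$. This is a $\GL_2(\Z)$-invariant union of fibres of the Hessian map modulo $N$.

\begin{proposition}\label{weight}
There is a $\GL_2(\Z)$-invariant function $W:U\to[0,c^2]$ with mean value $t(c)$ such that $W(f\bmod N)=w(\alpha_f)$ whenever $f\in V(\Z)$ and $\disc(f)$ is the discriminant of a quadratic field.
\end{proposition}

\begin{proof}
We first define a function $W_0$ with mean $t(c)$ on each nonempty fibre in $U$. Suppose that the fibre lies over $(P,Q,R)$ with $P$ a unit modulo $N$. Put $B=(\Z/c\Z)[\theta]^\times$ and $C=(\Z/c\Z)^\times$, and let $W_0(f)$ be the number of cube roots of $\alpha_f \bmod c$ in $B$. Let
\[
E=\ker\bigl(\Nm:B/B^3\to C/C^3\bigr).
\]
This norm map is surjective, since $\Nm(z)=z^2$ for $z\in C$. Hence $\#E=\#B[3]/t(c)$.

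Let $T$ be the group of elements of norm $1$ in $(\Z/N\Z)[\theta]$. The reduction map $T\to E$ is surjective. Indeed, if $\beta\in B$ has norm $z^3$ with $z\in C$, then
\[
\beta=(\bar\beta/\beta)\cdot(\beta/z)^3,
\]
and lifting $\beta$ to a unit modulo $N$ lifts $\bar\beta/\beta$ to $T$.

By Lemma \ref{hessian}, as $f$ runs over the fibre, $\alpha_f$ runs once over a coset of $T$. This coset maps into $E$, because $\Nm(\alpha_f)=P^3$, so it covers $E$ uniformly. Thus a proportion $1/\#E$ of the $\alpha_f$ are cubes in $B$, and each of these has $\#B[3]$ cube roots. The mean of $W_0$ on the fibre is $\#B[3]/\#E=t(c)$.

For any other fibre in $U$, the Hessian is nonzero modulo every $p\mid N$. By the Chinese remainder theorem, it takes a unit value at some primitive vector modulo $N$. As $\SL_2(\Z)$ surjects onto $\SL_2(\Z/N\Z)$, some $\gamma\in\SL_2(\Z)$ carries the fibre bijectively to one with $P$ a unit. Choose one such $\gamma$ for the fibre, and set $W_0(f)=W_0(\gamma f)$ on it.

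Now let $f\in V(\Z)$ have $\disc(f)=\Disc(K)$. Since $\Z[\theta]=\cO_K$ and the Selmer class of $\alpha_f$ is $\SL_2(\Z)$-invariant, we have $W_0(f\bmod N)=w(\alpha_f)$. This value is constant on the $\GL_2(\Z)$-class of $f$, because $w(\alpha^{-1})=w(\alpha)$. We may therefore take $W$ to be the average of the translates of $W_0$ by the image of $\GL_2(\Z)$ in $\GL_2(\Z/N\Z)$.
\end{proof}

\subsection{The contribution of the nontrivial Selmer elements}

\begin{proposition}\label{nontrivial}
We have $\displaystyle\Avg\sum_{1\ne\alpha\in\Sel(K)}w(\alpha)=3^r\,t(c)$.
\end{proposition}

\begin{proof}
By Propositions \ref{param} and \ref{weight},
\[
\Sigma(X):=\sum_{K\in\mathcal K_r(X)}\ \sum_{1\ne\alpha\in\Sel(K)}w(\alpha)=2\sum_f W(f\bmod N),
\]
where $f$ runs over the $\GL_2(\Z)$-classes of irreducible forms in $V(\Z)$ for which $\disc(f)$ is the discriminant of a field in $\mathcal K_r(X)$. Extend the last sum to all irreducible classes with $f\bmod N\in U$ and $0<(-1)^{r+1}\disc(f)<X$. Each added class has $\disc(f)=1$, or has $p^2\mid\disc(f)$ for some prime $p>Y$. By Theorem \ref{count}(b), there are $O(1+X/Y)$ of them.

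Apply Theorem \ref{count}(a) to each level set of $W$. The lattice $V(\Z)$ has index $9$ among all forms with integer coefficients, $\Disc=-27\disc$, the density of $U$ is given by Lemma \ref{density}, and $W$ has mean $t(c)$. For fixed $Y$, we obtain
\[
\frac{\Sigma(X)}X=2\cdot\frac{3^r\zeta(2)}{12}\cdot\frac{27}{9}\cdot t(c)\prod_{p\le Y}(1-p^{-2})^2+O(c^2/Y)+o(1).
\]
Letting $X\to\infty$ and then $Y\to\infty$ shows that $\Sigma(X)\sim3^rt(c)X/(2\zeta(2))$. The proposition follows, since $\#\mathcal K_r(X)\sim X/(2\zeta(2))$.
\end{proof}

\section{The mean number of cube roots of unity in $\cO_K/c\cO_K$}

We use the following standard consequences of the count of squarefree integers in arithmetic progressions. Among quadratic fields of either sign, a prime $p$ is split, inert, or ramified with probabilities $\frac p{2(p+1)}$, $\frac p{2(p+1)}$, and $\frac1{p+1}$. The cases $D\equiv3$ and $D\equiv-3\pmod 9$ each have probability $\frac18$. The algebras $K\otimes\Q_p$ at finitely many distinct primes are independent.

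\begin{proposition}\label{trivial}
We have $\Avg\,t(K,c)=\varepsilon\, t(c)\,\Pi_c$, where $\varepsilon=1$, $\frac67$, or $\frac{15}7$ according as $3\nmid c$, $3\,\|\,c$, or $9\mid c$.
\end{proposition}

\begin{proof}
By the Chinese remainder theorem and independence, we may assume that $c=p^k$ with $k\geq1$.

If $p\ne3$, the cube roots of unity may be counted in the residue fields. We count in $\F_p\times\F_p$, $\F_{p^2}$, or $\F_p$ according as $p$ is split, inert, or ramified. The numbers are $9,3,3$ if $p\equiv1\bmod3$, and $1,3,1$ if $p\equiv2\bmod3$. In both cases the mean is $t(c)\bigl(1+\frac p{p+1}\bigr)$.

If $p=3$, then $\Pi_c=\frac74$ and $\cO_K/c\cO_K=(\Z/c\Z)[\sqrt D]$. Modulo $3$, the equation $z^3=1$ reads $(z-1)^3=0$. Its only solution is $1$ when $3\nmid D$, and its solutions are $1+v\sqrt D$ with $v\in\{0,\pm1\}$ when $3\mid D$. So for $k=1$ the mean is $\frac34\cdot1+\frac14\cdot3=\frac67\cdot\frac74$.

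For $k\ge2$, the $3$-adic logarithm shows that every element congruent to $1\bmod9$ is a cube modulo $3^k$. Hence $t(K,3^k)=t(K,9)$. The value of $z^3\bmod9$ depends only on $z\bmod3$, and for $3\mid D$ and $v\in\{0,\pm1\}$ we have
\[
(1+v\sqrt D)^3\equiv1+v(3+D)\sqrt D\pmod9.
\]
So $t(K,9)$ is $27$ if $D\equiv-3\pmod9$, and is $9$ otherwise. The mean is $\frac18\cdot27+\frac78\cdot9=\frac{15}7\cdot3\cdot\frac74$, and $t(3^k)=3$.
\end{proof}

\section{Proofs of Theorems \ref{main} and \ref{uniform}}

Separating the term $\alpha=1$ in Lemma \ref{roots} gives, for every $K\ne\Q(\sqrt{-3})$,
\[
\#\Cl_3(K,c)=3^{-r}\,t(K,c)+3^{-r}\sum_{1\ne\alpha\in\Sel(K)}w(\alpha).
\]
By Propositions \ref{nontrivial} and \ref{trivial}, both terms have mean values, and
\[
\Avg\,\#\Cl_3(K,c)=t(c)+3^{-r}\Avg\,t(K,c)=t(c)\bigl(1+3^{-r}\varepsilon\,\Pi_c\bigr).
\]
The first equality is Theorem \ref{uniform}. Since $t(c)=3^m$ if $9\nmid c$ and $t(c)=3^{m+1}$ if $9\mid c$, the second gives Theorem \ref{main}, with $r=1$ in part (a) and $r=0$ in part (b).\qed

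\begin{remark}
The same proof gives Varma's averages over the fields with discriminant prime to $c$ \cite[Theorem 2]{varma}. Replace $U$ by its subset on which $\disc(f)$ is prime to $c$, which is again an invariant union of fibres. By the proof of Lemma \ref{density}, the forms with $p\nmid\disc(f)$ have density
\[
1-\frac1{p^2}-\frac{p^2-1}{p^3}=(1-p^{-2})^2\cdot\frac p{p+1}.
\]
The counts of forms and of fields thus shrink by the same factor $\prod_{p\mid c}\frac p{p+1}$, so Theorem \ref{uniform} holds in this family. If $c$ has $n$ distinct prime factors, the unramified cases in Section 4 give $\Avg\,t(K,c)/t(c)=2^n$, $2^{n-1}$, or $3\cdot2^{n-1}$ according as $3\nmid c$, $3\,\|\,c$, or $9\mid c$.
\end{remark}

\end{document}
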